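# The Fourier–Jacobi expansion of cusp forms on Sp(2,ℝ) and the non-vanishing of its cuspidal part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the Fourier–Jacobi expansion of cusp forms on $Sp(2,\mathbb R)$ for every congruence subgroup and every archimedean type, and we compute its non-cuspidal part. For a generic form we prove that a single Fourier–Jacobi coefficient contains infinitely many skew-holomorphic Jacobi cusp forms, with a weight within $K^{1/2+\varepsilon}$ of every large $K$. It follows that, for a self-dual cuspidal representation $\Pi$ of $PGL_5(\mathbb A_{\mathbb Q})$, we have $L(\frac12,f)L(\frac12,\Pi\times f)\ne0$ for infinitely many holomorphic newforms $f$ of bounded level.

## 1. Introduction

### Known results

Let $F=\sum_mF_m$ be the Fourier–Jacobi expansion of a cusp form for $Sp(2,\mathbb Z)$ that generates an irreducible representation $\pi$ of $Sp(2,\mathbb R)$. Narita [N1] expresses $F_0$ through Whittaker functions. For $m\neq0$ he expresses $F_m$ through Eisenstein–Poincaré series and Jacobi cusp forms, with undetermined constants.

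His theorem needs a working assumption: $\pi$ has a multiplicity-one $K$-type with no rapidly decreasing degenerate Whittaker function and with unique Fourier–Jacobi spherical functions. He verifies this for three families of representations, using explicit formulas of Hirano [Hi] and others. Representations induced from the Siegel parabolic, and congruence subgroups, are left open.

That theorem does not say whether any cuspidal constant is non-zero when $F$ is generic. For quaternionic discrete series on other groups, Narita [N2] finds that $F_m$ has no discrete part at all. For $Sp(2,\mathbb R)$ he notes that such a part cannot be excluded.

The cuspidal constants are Fourier–Jacobi periods, which are related to central $L$-values of degree 10 [GJR]. For holomorphic $F$, Paul, Pitale, Saha and Schmidt [PPSS] deduce non-vanishing of such values from the refined Gan–Gross–Prasad conjecture, with the level of the $GL_2$ form allowed to vary with $m$. At fixed level, Blomer, Li and Miller [BLM] prove non-vanishing for $GL_4\times GL_2$. I know of no earlier general result at bounded level for $GL_5\times GL_2$.

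### What is new

* **Theorem 1** removes the working assumption and the restriction to level one. It replaces the Eisenstein–Poincaré series and their unknown constants by an explicit spectral integral. It also identifies a residual term, which [N1] does not separate from the continuous spectrum and which can be non-zero at level one.
* **Theorem 2**, the main result, shows that infinitely many cuspidal constants of a single $F_m$ are non-zero, and locates them in short intervals.
* **Theorem 3** is the application to $GL_5\times GL_2$.

Theorem 1 combines known tools: the uniqueness theorem of Liu–Sun [LS], spectral theory on the metaplectic group, and the Rankin–Selberg integral of Ginzburg–Rallis–Soudry [GRS1].

Theorem 2 compares two expansions of one Fourier coefficient, in the spirit of Reznikov [Re]. One of them is the expansion behind Novodvorsky's integral [No]. The new point is that the Casimir operator of the Jacobi group becomes a fourth-order ordinary differential operator, with positive symbol on a half-line. We use Kostant's slice method [Kos, GG] to find this operator, and oscillating test vectors as in [BR, NV] to exploit it.

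## 2. Statements

### 2.1. Notation

Let $G=Sp(2,\mathbb R)$ be defined by $J=\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$. Let $\Gamma=Sp(2,\mathbb Z)$ and $\mathbf e(x)=e^{2\pi ix}$. Put
$$n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad X=\begin{pmatrix}u_1&u_2\\u_2&u_3\end{pmatrix},\qquad \widehat A=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix}.$$
Let $u(t)$, $d(a)$, $\xi$ be the elements $\widehat A$ for $A=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\0&a\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ respectively.

Let $N_S=\{n(X)\}$ and $N_0=\{n(X)u(u_0)\}$. The Heisenberg group $N_J\subset N_0$ is given by $u_3=0$, and its centre is the $u_1$-line. Embed $SL_2$ by letting it act on the span of $e_2,e_4$. Its upper unipotent subgroup $N_2$ is the $u_3$-line. Put $G_J=N_J\rtimes SL_2(\mathbb R)$ and $\Gamma_J=\Gamma\cap G_J$.

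Fix a unitary representation $\varrho$ of $\Gamma/\Gamma(N)$ on a finite-dimensional space $\mathcal E$. Consider square-integrable cuspidal functions $F:G\to\mathcal E$ with $F(\gamma g)=\varrho(\gamma)F(g)$. **Throughout, $V$ is the space of smooth vectors of an irreducible closed subspace of this space.** We write $gF$ for the right translate of $F$.

This covers all congruence subgroups, since a scalar form $\phi$ for $\Gamma(N)$ gives $F(g)=(\phi(\gamma g))_{\gamma\in\Gamma(N)\backslash\Gamma}$. The forms of [N1] are covered by taking $\varrho=1$ and passing to coefficient functions.

We use the following standard facts. The space $V$ is a Fréchet representation of moderate growth with an infinitesimal character. Its elements decrease rapidly on Siegel sets, and $\sup|F|$ is a continuous seminorm.

Let $\Lambda=N^{-1}\mathbb Z$ and $[m,k,n]=\left(\begin{smallmatrix}m&k/2\\k/2&n\end{smallmatrix}\right)$. Fourier coefficients along a unipotent group $U$ are averages over $(U\cap\Gamma(N))\backslash U$. We use three kinds:

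* $F_m$, along the centre of $N_J$, for the character $\mathbf e(mu_1)$;
* $F_T$, along $N_S$, for $\mathbf e(\operatorname{tr}TX)$, where $T=[m,k,n]$;
* $F_{k,n}$, along $N_0$, for $\mathbf e(ku_0+nu_3)$.

They are defined to be zero unless all indices lie in $\Lambda$. For $A\in GL_2(\mathbb Z)$,
$$F_T(\widehat Ag)=\varrho(\widehat A)F_{{}^tATA}(g).\tag{1}$$

By [Sh], the continuous functionals on $V$ that transform under $N_0$ by $\mathbf e(u_0\pm u_3)$ form a space of dimension at most one. Let $\mathcal W_\pm$ span it. For $kn\ne0$ we therefore have
$$F_{k,n}(g)=c(k,n)\,\mathcal W_{\operatorname{sgn}n}(t_{k,n}gF),\qquad t_{k,n}=\widehat{\operatorname{diag}(k\sqrt{|n|},\sqrt{|n|})},\tag{2}$$
with $c(k,n)\in\mathcal E$ independent of $F$. We put $c(k,n)=0$ if the functional is zero. Replacing $F$ by $t_{k,n}^{-1}F$ shows that the $c(k,n)$ are bounded. We call $V$ *generic* if some $c(k,n)$ is non-zero.

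### 2.2. The ingredients of the expansion

Fix $m\in\Lambda\setminus\{0\}$. Let $\mathcal H_m$ be the space of square-integrable $\varrho$-automorphic functions on $G_J$ with central character $\mathbf e(mu_1)$. Let $\omega_m$ be the Schrödinger–Weil representation on $L^2(\mathbb R)$, with
$$\omega_m(n(X)u(t))\psi(x)=\mathbf e(\operatorname{tr}T_xX)\,\psi(x+t),\qquad T_x=m[1,2x,x^2].$$
The irreducible unitary representations of $G_J$ with this central character are the $\rho=\sigma\otimes\omega_m$, where $\sigma$ is an irreducible genuine unitary representation of $Mp_2(\mathbb R)$ [BS].

**Discrete data.** Write the discrete part of $\mathcal H_m$ as an orthogonal sum of the images of isometric embeddings $\iota_i:\rho_i\to\mathcal H_m$. We show in §3 that the space of continuous $G_J$-maps $V\to\rho$ has dimension at most one. Let $j_\rho$ span it. Then $g\mapsto j_\rho(gF)$ is the Fourier–Jacobi spherical function.

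**Continuous data.** Let $I(s)$ be the space of smooth functions $f$ on $G_J$ with
$$f(n(X)d(a)r)=\mathbf e(mu_1)a^{3/2+s}f(r)\qquad(a>0)$$
whose restriction to $u(\mathbb R)SO(2)$ is a Schwartz function. Let $x\in\mathbb Q$, and let $v\in\mathcal E$ transform under $N_S(\mathbb Z)$ by $\mathbf e(\operatorname{tr}T_xX)$. The Jacobi Eisenstein series is the continuation of
$$E_x(v\otimes f)(r)=\sum_{\gamma\in N_S(\mathbb Z)\backslash\Gamma_J}\varrho(\gamma)^{-1}v\,f(u(x)\gamma r).$$
For $\operatorname{Re}s\ll0$ define
$$W_F(a)=\mathcal W_{\operatorname{sgn}m}(t_{1,m}\,\xi\, d(a)F),\qquad z(s,F)=\int_0^\infty W_F(a)a^{-3/2-s}\frac{da}a,$$
and put $Z(s,F)(r)=z(s,rF)$.

Write $x=q/p$ in lowest terms with $p>0$. Choose an integral matrix $A=\left(\begin{smallmatrix}p'&q'\\p&q\end{smallmatrix}\right)$ of determinant $-1$, and put
$$D_x^\pm(s)=\varrho(\widehat A)^{-1}\sum_{k\in\Lambda,\ \pm k>0}c\Big(k,\frac m{p^2}\Big)\,\mathbf e\Big(\frac{kp'}p\Big)\Big|\frac k{p^2}\Big|^{3/2+s}.$$
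This does not depend on the choice of $A$. It vanishes unless $m/p^2\in\Lambda$, so only finitely many classes $x\in\mathbb Q/\mathbb Z$ occur.

### 2.3. Results

**Theorem 1.** *Let $F\in V$ and $g\in G$.*

**(a)** *We have $F_{k,n}=0$ if $kn=0$, and*
$$F_0(g)=\sum_{k>0}\ \sum_{\delta\in N_2(\mathbb Z)\backslash SL_2(\mathbb Z)}\ \sum_{n\ne0}\varrho(\delta)^{-1}F_{k,n}(\delta g).$$

**(b)** *Let $m\neq0$. The functions $D_x^\pm(s)$ and $Z(s,F)\in I(s)$ continue meromorphically to $\mathbb C$. There are constants $b_i$, independent of $F$ and $g$, such that*
$$F_m(rg)=\sum_i b_i\,\iota_i\big(j_{\rho_i}(gF)\big)(r)+\frac1{4\pi i}\int_{i\mathbb R}\sum_{x\in\mathbb Q/\mathbb Z}E_x\big(D_x^+(s)\otimes Z(s,gF)\big)(r)\,ds.\tag{3}$$
*This is an identity in $\mathcal H_m$. The integral is taken in the $L^2$ sense, term by term in the basis $f_{l,j}$ of §3.2.*

**(c)** *The first sum includes a non-cuspidal residual part $F_m^{\rm res}$, determined by*
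$$(F_m^{\rm res})_{T_x}(u(-x)r)=-\operatorname*{Res}_{s=-1/2}\Big(D_x^+(s)Z(s,F)(r)+D_x^-(s)Z(s,F)(d(-1)r)\Big).$$
*If some $D_x^+$ has a pole at $-\frac12$, then $F_m^{\rm res}\neq0$ for some $F\in V$.*

**(d)** *Suppose that $N=1$, $\mathcal E=\mathbb C$, and $V$ consists of Hecke eigenforms with standard $L$-function $L(s,V,\mathrm{std})$. If $m$ is squarefree, only $x=0$ occurs, and*
$$D_0^+(s)=c(1,m)\,\frac{L(\frac12-s,V,\mathrm{std})}{\zeta(1-2s)}\prod_{p\mid m}\big(1+p^{s-1/2}\big)^{-1}.$$

For example, the theta lift from $GSO(2,2)$ of two distinct level-one cuspidal eigenforms $f_1,f_2$ is cuspidal, generic and of level one [HPS]. Its standard $L$-function is $\zeta(s)L(s,f_1\times f_2)$, which has a pole at $1$. So it has a residual term for $m=1$ or $m=-1$.

Let $\mathcal D^+_\nu$ and $\mathcal D^-_\nu$ be the holomorphic and antiholomorphic discrete series of $Mp_2(\mathbb R)$ of weight $\nu$. A cuspidal constituent of $\mathcal H_m$ isomorphic to $\mathcal D^{-\operatorname{sgn}m}_{w-1/2}\otimes\omega_m$ is called *skew-holomorphic of weight $w$*.

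**Theorem 2.** *Let $V$ be generic, and choose $k>0$ and $n$ with $c(k,n)\ne0$. There is a class $b\in\Lambda/k\mathbb Z$ with the following properties.*

**(a)** *For every $m\in b$ and every non-zero $F\in V$, we have $F_m\ne0$.*

**(b)** *Let $m\in b$ with $mn<0$, and let $\varepsilon>0$. For every sufficiently large $K$, the expansion (3) has a skew-holomorphic cuspidal constituent $\iota_i$ with $b_ij_{\rho_i}\neq0$ whose weight $w$ satisfies*
$$|w-K|\le K^{1/2+\varepsilon}.$$
*It can be chosen so that the Fourier coefficient of index $[m,k,0]$ does not vanish on its image.*

Since $V$ is irreducible, the corresponding term of (3) is a non-zero function of $(r,g)$ for every non-zero $F\in V$.

For a generic Hecke eigenform of level one, (6) below shows that we may take $k=1$ and $n=1$ or $n=-1$. Then (a) holds for all $m$, and (b) holds for all $m$ of sign $-n$.

**Theorem 3.** *Let $\Pi$ be a self-dual cuspidal automorphic representation of $GL_5(\mathbb A_{\mathbb Q})$ with trivial central character. There is an integer $M$ with the following property. For every $\varepsilon>0$ and every sufficiently large $K$, there is a holomorphic newform $f$ of trivial character, level dividing $M$, and weight within $K^{1/2+\varepsilon}$ of $K$, such that*
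$$L(\tfrac12,f)\,L(\tfrac12,\Pi\times f)\ne0.$$
*If $\Pi$ is the transfer of a generic Hecke eigenform for $Sp(2,\mathbb Z)$, one may take $M=1$.*

## 3. Proof of Theorem 1

A *$T$-functional* is a continuous linear map $\ell$ from $V$ to $\mathbb C$ or $\mathcal E$ with $\ell(n(X)F)=\mathbf e(\operatorname{tr}TX)\ell(F)$. If $\ell$ is one, then $\ell\circ\widehat A$ is a ${}^tATA$-functional.

**Lemma 4.** *Let $T=[m,k,n]$ with $(m,k)\ne(0,0)$. Given a continuous seminorm $\|\cdot\|$ on $V$ and $B>0$, there is a continuous seminorm $\|\cdot\|'$ such that*
$$|\ell(u(t)F)|\le(1+|t|)^{-B}\|F\|'$$
*for every $T$-functional $\ell$ bounded by $\|\cdot\|$.*

*Proof.* If $Y$ generates the $u_3$-line, then
$$\ell(u(t)Y^jF)=\big(2\pi i(mt^2+kt+n)\big)^j\ell(u(t)F).$$
By moderate growth, the left side grows polynomially in $t$ with an exponent independent of $j$. Take $j$ large. ∎

### 3.1. The term $F_0$ and the discrete part

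The integral defining $F_{k,0}$ contains the constant term along $N_S$. The integral defining $F_{0,n}$ contains the constant term along $N_J$. Both vanish by cuspidality.

Expand $F_0$ in characters of $N_J$, which are indexed by $\Lambda^2$. The trivial character does not occur. Every other $SL_2(\mathbb Z)$-orbit contains exactly one character $\mathbf e(ku_0)$ with $k>0$, and its stabilizer is $N_2(\mathbb Z)$. Expanding that coefficient along $N_2$ proves (a).

The theorem of Liu–Sun [LS], for the pair $G_J\subset G$, says that
$$\dim\operatorname{Hom}_{G_J}\big(V\widehat\otimes(\bar\sigma^\infty\widehat\otimes\bar\omega_m^\infty),\mathbb C\big)\le1$$
for irreducible Casselman–Wallach representations $V$ and $\sigma^\infty$. A continuous $G_J$-map $V\to\sigma\otimes\omega_m$ gives such an invariant form through the inner product, and is determined by it. So these maps form a space of dimension at most one.

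The map $F\mapsto\iota_i^*(F_m|_{G_J})$ is a continuous $G_J$-map $V\to\rho_i$. It therefore equals $b_ij_{\rho_i}$. Since $F_m(rg)=(gF)_m(r)$, this gives the first sum in (3). From now on we may take $g=1$.

### 3.2. Spectral theory

We recall the theta decomposition [BS]. Let $\Phi$ be the finite-dimensional space of functions $v:\mathbb Q\to\mathcal E$, supported on $(2mN)^{-1}\mathbb Z$, that satisfy
$$v(x+1)=\varrho(u(1))^{-1}v(x),\qquad \varrho(n(X))v(x)=\mathbf e(\operatorname{tr}T_xX)v(x)\quad\text{for }n(X)\in N_J(\mathbb Z).$$
It carries a genuine unitary representation of $Mp_2(\mathbb Z)$ with congruence kernel. Let $L^2(\Phi)$ be the space of square-integrable $\Phi$-valued automorphic functions on $Mp_2(\mathbb R)$. The map
$$h\otimes\psi\longmapsto\Big(ng\mapsto\sum_xh(g)(x)\,\big(\omega_m(ng)\psi\big)(x)\Big)\qquad(n\in N_J)$$
identifies $L^2(\Phi)\widehat\otimes L^2(\mathbb R)$ with $\mathcal H_m$. If $h^{(\nu)}$ is the $\nu$-th Fourier coefficient of $h$, then
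$$(h\otimes\psi)_{T_x+[0,0,\nu]}(ng)=h^{(\nu)}(g)(x)\,\big(\omega_m(ng)\psi\big)(x).\tag{4}$$

We use the spectral theorem for $L^2(\Phi)$ in the following form [Ro, MW, GPS]. The space is the sum of three parts:

* a cuspidal part, which is discrete with finite multiplicities;
* a residual part, generated by theta series of weight $\frac12$ and their conjugates;
* a continuous part, which is an integral of unitary principal series.

For $h$ smooth, rapidly decreasing and of a single weight, put
$$\mathcal M(s)h(g)=\int_0^\infty h^{(0)}(d(a)g)a^{-1-s}\frac{da}{a}\qquad(\operatorname{Re}s<-1).$$
By Rankin–Selberg unfolding this continues meromorphically. In $\operatorname{Re}s\le0$ it has at most a simple pole, at $s=-\frac12$. The residual part of $h$ has constant term $-\operatorname{Res}_{s=-1/2}\mathcal M(s)h$. The continuous part is
$$\frac1{8\pi i}\int_{i\mathbb R}E(\mathcal M(s)h)\,ds,$$
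where $E$ is the Eisenstein series summed over $N_2(\mathbb Z)\backslash SL_2(\mathbb Z)$. This is the usual formula with measure $dt/4\pi$, written with $y=a^2$ and $s=2it$, and with $\pm\delta$ counted separately.

To transfer this to $G_J$, let $\psi_j$ be the orthonormal Hermite basis for $\omega_m$. For $l\in\frac12+\mathbb Z$, let $\phi_l$ be the left $N_2$-invariant function of weight $l$ on $Mp_2(\mathbb R)$ with $\phi_l(d(a))=a^{1+s}$. Put
$$f_{l,j}(ng)=\phi_l(g)\,\big(\omega_m(ng)\psi_j\big)(0).$$
These functions lie in $I(s)$. Their restrictions to $u(\mathbb R)SO(2)$ are independent of $s$ and form an orthonormal basis of $L^2(\mathbb R\times SO(2))$. We write $\langle\ ,\ \rangle$ for this inner product. Each $f_{l,j}$ has a parity, meaning that $f_{l,j}(d(-1)r)=\pm f_{l,j}(r)$.

Expand $F_m|_{G_J}=\sum h_{l,j}\otimes\psi_j$ orthogonally, with $h_{l,j}$ of weight $l$. Each $h_{l,j}$ is rapidly decreasing. Indeed, an element of $N_0d(a)SO(2)$ represents a point of the Siegel half-space with $\det\operatorname{Im}Z=a^2$, and Siegel reduction does not decrease this determinant.

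By (4), the functions $\mathcal M(s)h_{l,j}$ correspond to the $f_{l,j}$-coefficients of
$$M_x(s)(r)=\int_0^\infty F_{T_x}(u(-x)d(a)r)\,a^{-3/2-s}\frac{da}a.$$
The elements $u(t)\delta$, with $t\in\mathbb Z$ and $\delta\in N_2(\mathbb Z)\backslash SL_2(\mathbb Z)$, represent $N_S(\mathbb Z)\backslash\Gamma_J$. So $E$ corresponds to $\sum_{x\in\mathbb Q/\mathbb Z}E_x$. We obtain
$$F_m^{\rm cont}=\frac1{8\pi i}\int_{i\mathbb R}\sum_xE_x(M_x(s))\,ds,\qquad (F_m^{\rm res})_{T_x}(u(-x)r)=-\operatorname*{Res}_{s=-1/2}M_x(s)(r).\tag{5}$$

### 3.3. The archimedean integral

**Lemma 5.** *The map $z(s,\cdot)$ continues to a meromorphic family of continuous functionals, and $Z(s,F)\in I(s)$. Suppose that $\mathcal W_{\operatorname{sgn}m}\ne0$. Then for each $s_0$ and each parity there are $F$ and an $f_{l,j}$ of that parity such that $\langle Z(s,F),f_{l,j}\rangle$ has order at most $0$ at $s_0$.*

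*Proof.* Replacing $F$ by $\xi u(t)\xi F$ multiplies $W_F(a)$ by $\mathbf e(at)$. Hence $W_F$ decreases rapidly as $|a|\to\infty$, and the space of functions $W_F$ is stable under multiplication by Schwartz functions. Moderate growth gives convergence of $z(s,\cdot)$ in a left half-plane.

Let $H_2$ generate the group $d(a)$, and let $\mathfrak n'=\operatorname{Lie}(\xi N_J\xi)$. The element $H_2$ is central in the corresponding Levi algebra. It is therefore integral over the Harish-Chandra image of the centre of $U(\mathfrak g)$. So some monic polynomial $Q(H_2)$ acts on $V$ as an element of $\mathfrak n'U(\mathfrak g)$.

For two of the three root vectors $Y$ of $\mathfrak n'$ we have $W_{YF}=0$. For the third, $W_{YF}(a)=2\pi iaW_F(a)$. Thus $Q(a\partial_a)W_F=aW_{XF}$ for a fixed $X\in U(\mathfrak g)$, and
$$Q(s+\tfrac32)\,z(s,F)=z(s-1,XF).$$
This gives the continuation. The transformation law of $Z(s,F)$ is immediate, and the Schwartz property follows from Lemma 4.

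For the last claim, choose $F$ with $W_F(1)\ne0$, and cut $W_F$ off close to $a=1$. Then $z(s_0,F)\ne0$ and $z(s,d(-1)F)=0$. So the family $z(s,\cdot)\pm z(s,d(-1)\,\cdot)$ has order at most $0$ at $s_0$. Let $z_0$ be its leading Laurent coefficient. For some $F'$, the function $r\mapsto z_0(rF')$ is a non-zero element of $I(s_0)$ of parity $\pm$. It pairs non-trivially with some $f_{l,j}$ of that parity. ∎

### 3.4. End of the proof

With $A$ as in §2.2, we have
$$T_x={}^tA\,[0,0,m/p^2]\,A,\qquad A\begin{pmatrix}1&-x\\0&1\end{pmatrix}=\begin{pmatrix}1&p'/p\\0&1\end{pmatrix}\begin{pmatrix}0&1/p\\p&0\end{pmatrix}.$$
By (a), $F_{[0,0,n]}=\sum_{k\ne0}F_{k,n}$. So (1) and (2) give
$$F_{T_x}(u(-x)r)=\varrho(\widehat A)^{-1}\sum_{k\ne0}c(k,m/p^2)\,\mathbf e(kp'/p)\,W_{rF}(k/p^2).$$
Taking Mellin transforms,
$$M_x(s)(r)=D_x^+(s)Z(s,F)(r)+D_x^-(s)Z(s,F)(d(-1)r).$$

The coefficient of $M_x(s)$ at an $f_{l,j}$ of parity $\pm$ is $(D_x^+\pm D_x^-)\langle Z(s,F),f_{l,j}\rangle$. It is meromorphic by §3.2. Lemma 5 now shows that $D^\pm_x$ is meromorphic. It also shows that a pole of $D_x^+$ at $-\frac12$ produces a pole of some coefficient of $M_x$, for some $F$. With (5), this proves (c).

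For $-x$ we may use the matrix $\operatorname{diag}(-1,1)\,A\operatorname{diag}(1,-1)$. Automorphy gives $c(k,n)=\varrho(\widehat{\operatorname{diag}(-1,1)})\,c(-k,n)$. Therefore $D^+_{-x}=\varrho(d(-1))D_x^-$. The substitution $\gamma\mapsto d(-1)\gamma$ then gives
$$E_x\big(D_x^-\otimes Z(s,F)(d(-1)\,\cdot)\big)=E_{-x}\big(D^+_{-x}\otimes Z(s,F)\big).$$
So the two halves of $M_x$ contribute equally to (5). This proves (b).

For (d), the Casselman–Shalika formula [CS] gives, for $k>0$,
$$c(k,n)=c(1,\operatorname{sgn}n)\,k^{-2}|n|^{-3/2}\prod_p\chi_{v_p(k),v_p(n)}(s_p).\tag{6}$$
Here $s_p\in\mathrm{Spin}_5(\mathbb C)$ is the Satake parameter, and $\chi_{a,b}$ is the character of highest weight $a\cdot\mathrm{std}+b\cdot\mathrm{spin}$. The decomposition of polynomials into spherical harmonics gives
$$\sum_a\chi_{a,0}X^a=(1-X^2)\det(1-X\,\mathrm{std})^{-1}.$$
The relation $\chi_{a,0}\chi_{0,1}=\chi_{a,1}+\chi_{a-1,1}$ gives
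$$\sum_a\chi_{a,1}X^a=\frac{\chi_{0,1}}{1+X}\sum_a\chi_{a,0}X^a.$$
Put $X=p^{s-1/2}$ and multiply over $p$. ∎

## 4. The Casimir operator of the Jacobi group

Let $(\mathbf x,\mathbf y)={}^t\mathbf xJ\mathbf y$. Define $S(\mathbf x,\mathbf y)\in\mathfrak g$ by $\mathbf z\mapsto(\mathbf x,\mathbf z)\mathbf y+(\mathbf y,\mathbf z)\mathbf x$, and put $S_{ij}=S(e_i,e_j)$. Then
$$\operatorname{Ad}(g)S(\mathbf x,\mathbf y)=S(g\mathbf x,g\mathbf y).$$
The elements $\frac12S_{11}$, $S_{12}$, $\frac12S_{22}$, $-S_{14}$ generate the $u_1$-, $u_2$-, $u_3$-, $u_0$-lines, and $-S_{24}$ generates $d(a)$. The Lie algebra of $G_J$ is spanned by the $S_{ij}$ with $i,j\in\{1,2,4\}$. Put
$$H=\tfrac12(S_{24}-S_{13}),\qquad\text{so that}\quad a^H=\widehat{\operatorname{diag}(a^{1/2},a^{-1/2})}.$$

Regard $S=(S_{ij})$ as a symmetric matrix over the symmetric algebra of $\mathfrak g$. Let $\operatorname{sym}$ be symmetrization into $U=U(\mathfrak g_{\mathbb C})$. The elements
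$$\Omega_2=\operatorname{sym}\big(\tfrac12\operatorname{tr}((SJ)^2)\big),\qquad\Omega_4=\operatorname{sym}(\det S)$$
are central. With a constant $c_0$ to be chosen, put
$$C(\mathbf x)=\operatorname{sym}\Big(\sum_{i,j}\operatorname{adj}(S)_{ij}(\mathbf x,e_i)(\mathbf x,e_j)\Big)+c_0S(\mathbf x,\mathbf x).$$
Then $\operatorname{Ad}(g)C(\mathbf x)=C(g\mathbf x)$. Write
$$C(ae_1+be_2)=a^2C_1+2abC_{12}+b^2C_2.$$
The element $C_1$ lies in the enveloping algebra of $G_J$ and commutes with $G_J$. Its cubic part is
$$\operatorname{adj}(S)_{33}=S_{11}S_{22}S_{44}+2S_{12}S_{14}S_{24}-S_{11}S_{24}^2-S_{22}S_{14}^2-S_{12}^2S_{44}.$$
It has the same weight as $S_{11}$ under the diagonal torus. Listing the Poincaré–Birkhoff–Witt (PBW) monomials of that weight and of degree at most three gives, for certain constants $c_1,c_2$,
$$C_1\equiv-S_{11}(S_{24}^2+c_1S_{24}+c_2)\pmod{S_{12}U+S_{22}U},\tag{7}$$
$$C_1\equiv-S_{12}^2S_{44}\pmod{S_{11}U+S_{14}U}.\tag{8}$$

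By (7), $C_1$ acts on $I(s)$ by $-4\pi im$ times a monic quadratic polynomial in $s$ that does not depend on $m$. This polynomial is even, because $I(s)\simeq I(-s)$ for $s\in i\mathbb R$. Choose $c_0$ so that it equals $s^2$.

Each $\rho=\sigma\otimes\omega_m$ is infinitesimally a subquotient of some $I(s)$. By the classification of the unitary dual of $Mp_2(\mathbb R)$, the number $s^2$ is real. Moreover $s^2\le\frac14$ unless $\sigma=\mathcal D^\pm_{s+1}$ with $s\in\{\frac32,\frac52,\dots\}$.

Let $\Delta$ be the self-adjoint operator on $\mathcal H_m$ that acts by $s^2$ on each component of the spectral decomposition. On smooth vectors,
$$C_1=-4\pi im\,\Delta.\tag{9}$$
The spectrum of $\Delta$ above $\frac14$ comes entirely from cuspidal constituents of discrete series type.

**Proposition 6.** *Let $k\ne0$ and $\kappa=2\pi ik$. There are polynomials $P_2,P_4$, with $\deg P_2=2$ and $P_4(t)=4\kappa^2t^4+\cdots$ of degree four, such that every $[0,k,0]$-functional $\ell$ on $V$ satisfies*
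$$\ell\circ C_{12}=\ell\circ P_2(H),\qquad\ell\circ C_2C_1=\ell\circ P_4(H).$$

*Proof.* Let $\mathfrak j$ be the right ideal of $U$ generated by $S_{11}$, $S_{22}$ and $S_{12}-\kappa$. Then $\ell\circ X=0$ for $X\in\mathfrak j$. Let
$$\mathcal N=\{X\in U:[\mathfrak n_S,X]\subset\mathfrak j\}.$$
This is an algebra in which $\mathfrak j$ is a two-sided ideal. It contains $H,C_1,C_{12},C_2,\Omega_2,\Omega_4$.

Filter $U$ by giving $S_{ij}$ degree equal to the number of its indices that are at least $3$. Commutators lower the degree. By PBW, $\operatorname{gr}(U/\mathfrak j)$ is the ring of polynomial functions on the symmetric matrices
$$S=\begin{pmatrix}\tau&B\\{}^tB&Q\end{pmatrix},\qquad\tau=\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix}.$$
The symbol of an element of $\mathcal N/\mathfrak j$ is invariant under $N_S(\mathbb C)$, which acts on the block $B$ by $B\mapsto B+\tau X$. Each orbit meets the slice
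$$B=\operatorname{diag}(-\nu,\nu),\qquad Q=\begin{pmatrix}q_{33}&q_{34}\\q_{34}&q_{44}\end{pmatrix}$$
exactly once. So a symbol is determined by its restriction to this slice.

The lower right block of $\operatorname{adj}S$ is $\det\tau\cdot\operatorname{adj}(Q-{}^tB\tau^{-1}B)$. This gives the following restrictions.

| element | degree | symbol on the slice |
|---|---|---|
| $H$ | 1 | $\nu$ |
| $C_1$ | 2 | $-\kappa^2q_{44}$ |
| $C_2$ | 2 | $-\kappa^2q_{33}$ |
| $\Omega_2$ | 2 | $2\nu^2-2\kappa q_{34}$ |
| $C_{12}$ | 2 | $\kappa^2q_{34}+\kappa\nu^2$ |
| $\Omega_4$ | 4 | $(\kappa q_{34}+\nu^2)^2-\kappa^2q_{33}q_{44}$ |

The first four symbols freely generate the polynomial ring of the slice. By induction on the degree, the monomials $\Omega_2^aH^bC_2^cC_1^{c'}$ of degree at most $r$ form a basis for the part of $\mathcal N/\mathfrak j$ of degree at most $r$. The automorphism $\operatorname{Ad}(t^H)$ preserves $\mathfrak j$ and multiplies this monomial by $t^{c'-c}$.

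Consider the elements
$$C_{12}-\kappa(2H^2-\tfrac12\Omega_2),\qquad C_2C_1+\kappa^2\Omega_4-\kappa^2(2H^2-\tfrac12\Omega_2)^2.$$
By the table, they have degrees at most $1$ and $3$ modulo $\mathfrak j$. Both are fixed by $\operatorname{Ad}(t^H)$, so only monomials with $c=c'$ occur in them. The degree bounds then force $c=c'=0$. Since $\Omega_2$ and $\Omega_4$ act on $V$ by scalars, the proposition follows. ∎

## 5. Proof of Theorem 2

Let $\kappa=2\pi ik$, and let $\eta$ be the character $\mathbf e(ku_2)$ of $N_J$. Put $\bar n(t)=\exp(tS_{44}/2)$. This group normalizes $N_J$ and fixes $\eta$, and $a^H\bar n(t)a^{-H}=\bar n(at)$.

For a $[0,k,*]$-functional $\ell$, put
$$\widetilde\ell(F)=\int_{\mathbb R}\ell(u(t)F)\,dt.$$
By Lemma 4 this converges and is continuous in $F$. It transforms under $N_J$ by $\eta$.

### Step 1. The Whittaker side

For $m\in\Lambda$ put
$$J_m(F)=\int_{\mathbb R}F_{[0,k,m]}(u(t))\,dt.$$
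By (1),
$$J_{m+k}=\varrho(u(1))^{-1}J_m,\qquad J_m(F)=\int_0^N\sum_{j\in\mathbb Z}F_{[0,k,m+kNj]}(u(t))\,dt.\tag{10}$$

Let $F^\eta$ denote the $\eta$-coefficient of $F$ along $N_J$. Summing (10) over $m\in\Lambda/kN\mathbb Z$ gives $NF^\eta(1)$. The element $\delta_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ conjugates $\eta$ to $\mathbf e(ku_0)$, and $\bar n(t)$ to the element $u_3=t$ of $N_2$. Hence
$$\sum_{m\in\Lambda/kN\mathbb Z}J_m=N\sum_{n'\in\Lambda}\beta_{n'},\qquad\beta_{n'}(F)=\varrho(\delta_0)^{-1}F_{k,n'}(\delta_0).\tag{11}$$
Here $\beta_{n'}\circ\bar n(t)=\mathbf e(n't)\beta_{n'}$, and $\beta_n\ne0$ by hypothesis.

Each $J_m$ is also periodic under $\bar n(t)$. To see this, let $F'(g)$ be the average of
$$\mathbf e(-mt)\,F\big(n(\operatorname{diag}(0,t))g\big)$$
over the finite group of $t\in(kN)^{-1}\mathbb Z/N\mathbb Z$. The function $F'$ is left invariant under $\Gamma(N')$, for a multiple $N'$ of $N$ that depends only on $k$ and $N$. Its expansion along $N_S$ consists of the $F_T$ with $T_{22}\equiv m\pmod{kN}$. So (10) says that $J_m(F)=N(F')^\eta(1)$, with the coefficient taken at level $N'$. Since $\bar n(N')\in\Gamma(N')$,
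$$J_m\circ\bar n(N')=J_m.\tag{12}$$

### Step 2. Test vectors

For a Schwartz function $\varphi$ on $\mathbb R$, define an operator on $V$ by
$$O(\varphi)=\int_{\mathbb R}\widehat\varphi(t)\,\bar n(t)\,dt,\qquad\widehat\varphi(t)=\int_{\mathbb R}\varphi(y)\mathbf e(-yt)\,dy.$$
Then $O(\varphi_1)O(\varphi_2)=O(\varphi_1\varphi_2)$ and $a^HO(\varphi)a^{-H}=O(\varphi(a\,\cdot))$.

Let $I$ be an open interval around $n$ whose closure contains no other point of $N'^{-1}\mathbb Z$. In particular $0\notin\bar I$. Choose $F_*\in V$ with $\beta_n(F_*)\ne0$. Choose $\chi\in C_c^\infty(I)$ with $\chi\ge0$ and $\chi(n)>0$. For $\varphi\in C_c^\infty(I)$ put
$$F^\varphi=\int_0^\infty O(\varphi)\,a^H\,O(\chi)F_*\,\frac{da}a=\int_0^\infty O\big(\varphi\,\chi(a\,\cdot)\big)\,a^HF_*\,\frac{da}a.$$

The variable $a$ is confined to a fixed compact set. By moderate growth, each continuous seminorm of $F^\varphi$ is at most a constant times $\|\varphi\|_{C^B}$, for some $B$. Directly from the definition,
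$$\bar n(t)F^\varphi=F^{\mathbf e(ty)\varphi},\qquad a^HF^\varphi=F^{\varphi(a\,\cdot)}.$$
Differentiating,
$$S_{44}F^\varphi=F^{4\pi iy\varphi},\qquad HF^\varphi=F^{y\varphi'}.\tag{13}$$

By (12), the distribution $\varphi\mapsto J_m(F^\varphi)$ is killed by multiplication by $\mathbf e(N'y)-1$. The only zero of this function in $I$ is a simple zero at $n$. Therefore
$$J_m(F^\varphi)=\gamma_m\,\varphi(n)\qquad\text{for some }\gamma_m\in\mathcal E.\tag{14}$$
By (11),
$$\sum_{m\in\Lambda/kN\mathbb Z}\gamma_m=N\int_0^\infty\chi(an)\,\beta_n(a^HF_*)\frac{da}a.$$
This is non-zero if the support of $\chi$ is small enough, which we assume. By (10), there is then a class $b\in\Lambda/k\mathbb Z$ with $\gamma_m\neq0$ for all $m\in b$.

For such $m$ we have $J_m\ne0$. By (1) with $\widehat A=\xi$, the coefficient of index $[m,k,0]$ does not vanish identically on $V$. So the kernel of $F\mapsto F_m$ is a proper closed invariant subspace of $V$, and hence is zero. This proves (a).

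### Step 3. The spectral side

Now fix $m\in b$ with $mn<0$, and put $g_0=\xi\,u(-m/k)$. For a bounded Borel function $\alpha(\lambda)$ on $\mathbb R$, define
$$\ell_\alpha(F)=\Big(\alpha(\Delta)\big((g_0F)_m|_{G_J}\big)\Big)_{[m,k,0]}(1).$$
The operator $\alpha(\Delta)$ commutes with $G_J$. So it preserves smooth vectors and increases Sobolev norms by a factor of at most $\sup|\alpha|$. By the Sobolev inequality,
$$|\ell_\alpha(F)|\le\sup|\alpha|\cdot\|F\|$$
for a fixed continuous seminorm. The choice of $g_0$ makes $\ell_\alpha$ a $[0,k,0]$-functional.

Define distributions on $I$ by $U_\alpha(\varphi)=\widetilde{\ell_\alpha}(F^\varphi)$. By Lemma 4 and Step 2, there is a fixed $B$ such that
$$|U_\alpha(\varphi)|\ll\sup|\alpha|\cdot\|\varphi\|_{C^B},\tag{15}$$
uniformly in $\alpha$ and $\varphi$. For $\alpha=1$, equation (1) gives $\widetilde{\ell_1}=\varrho(\xi)J_m$. Hence
$$U_1(\varphi)=\gamma\,\varphi(n),\qquad\gamma=\varrho(\xi)\gamma_m\ne0.\tag{16}$$

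**Lemma 7.** *There is a differential operator*
$$\mathcal L=-\frac{y^3}{4\pi^2m}\frac{d^4}{dy^4}+(\text{terms of lower order}),$$
*with smooth coefficients on $\bar I$, such that $U_{\lambda\alpha}(\varphi)=U_\alpha(\mathcal L\varphi)$ whenever $\alpha(\lambda)$ and $\lambda\alpha(\lambda)$ are bounded.*

*Proof.* Let $\mathbf x=(m/k)e_1+e_2$. Then $g_0\mathbf x=e_1$, so $g_0C(\mathbf x)=C_1g_0$ on $V$. By (9),
$$\ell_\alpha\circ C(\mathbf x)=-4\pi im\,\ell_{\lambda\alpha}.$$
Compose on the right with $C_1$ and apply Proposition 6. This gives
$$\ell_\alpha\circ P(C_1,H)=-4\pi im\;\ell_{\lambda\alpha}\circ C_1,\tag{17}$$
where $P$ is the non-commutative polynomial
$$P(X,Y)=(m/k)^2X^2+2(m/k)P_2(Y)X+P_4(Y).$$

If $\ell$ is a $[0,k,0]$-functional, so are $\ell\circ C_1$ and $\ell\circ H$, and
$$\widetilde{\ell\circ C_1}=-\kappa^2\,\widetilde\ell\circ S_{44},\qquad\widetilde{\ell\circ H}=\widetilde\ell\circ(H-1).$$
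The first identity follows from (8), because $C_1$ commutes with $u(t)$ and $\widetilde\ell$ transforms by $\eta$. The second follows from $a^Hu(t)=u(at)a^H$. Applying these identities repeatedly to (17) gives
$$\widetilde{\ell_\alpha}\circ P(-\kappa^2S_{44},H-1)=4\pi im\kappa^2\;\widetilde{\ell_{\lambda\alpha}}\circ S_{44}.$$
Evaluate at $F^{\varphi/y}$ and use (13). The result is $U_{\lambda\alpha}(\varphi)=U_\alpha(\mathcal L\varphi)$, with
$$\mathcal L\varphi=-\frac1{16\pi^2m\kappa^2}\,P\Big(-4\pi i\kappa^2y,\ y\frac d{dy}-1\Big)\frac\varphi y.$$
Only $P_4$ contributes to the term of order four, and its leading coefficient is $4\kappa^2$. ∎

### Step 4. A point mass forces spectrum in every short interval

Since $mn<0$, the leading coefficient $a(y)=-y^3/(4\pi^2m)$ of $\mathcal L$ is positive on $\bar I$. Fix $\chi_1\in C_c^\infty(I)$ with $\chi_1(n)=1$, and put
$$\theta(y)=\int_n^ya(t)^{-1/4}dt,\qquad\varphi_K=\chi_1\,e^{i\sqrt K\theta}.$$
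Because $a\,(\theta')^4=1$, the term of size $K^2$ cancels in
$$e^{-i\sqrt K\theta}(\mathcal L-K^2)e^{i\sqrt K\theta}=\sum_{r=0}^3K^{r/2}\mathcal L_r.$$
Here the $\mathcal L_r$ are differential operators independent of $K$. Consequently, for every $j$,
$$\|(\mathcal L-K^2)^j\varphi_K\|_{C^B}\ll_jK^{(3j+B)/2}.\tag{18}$$

We may assume that $\varepsilon<\frac12$. Put $R=\frac12K^{3/2+\varepsilon}$ and
$$\alpha_j(\lambda)=(\lambda-K^2)^{-j}\,\mathbf 1_{|\lambda-K^2|>R}.$$
Applying Lemma 7 $j$ times, and then (15) and (18), we get
$$|U_{\alpha_0}(\varphi_K)|=\big|U_{\alpha_j}\big((\mathcal L-K^2)^j\varphi_K\big)\big|\ll_jK^{B/2-j\varepsilon}.$$
Fix $j>B/(2\varepsilon)$. Then the right side tends to zero, and (16) gives
$$U_{1-\alpha_0}(\varphi_K)=\gamma+o(1).$$

So for large $K$ there is an $F\in V$ with the following property: the projection of $F_m|_{G_J}$ to the spectral interval $|\lambda-K^2|\le R$ has a non-zero coefficient of index $[m,k,0]$.

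This interval lies above $\frac14$. Its spectral subspace is therefore a finite sum of cuspidal constituents $\mathcal D^\pm_{s+1}\otimes\omega_m$ with
$$|s-K|\le R/K=\tfrac12K^{1/2+\varepsilon}.$$
At least one of them has $b_ij_{\rho_i}\ne0$ and a non-vanishing coefficient of index $[m,k,0]$.

By (4), that coefficient comes from the Fourier coefficient of index $\nu=-k^2/4m$ on $Mp_2(\mathbb R)$. Cusp forms generating $\mathcal D^{\operatorname{sgn}m}_{s+1}$ have non-zero coefficients only for $m\nu>0$. So the constituent is skew-holomorphic. Its weight is $w=s+\frac32$, and $|w-K|\le K^{1/2+\varepsilon}$ for large $K$. ∎

## 6. Proof of Theorem 3

Let $\psi$ be the standard character of $\mathbb Q\backslash\mathbb A$, and put $\psi^m(x)=\psi(mx)$. Let $\Theta_{\psi^m}$ denote the theta functions of the adelic Schrödinger–Weil representation. We use three published results.

1. **Descent** [GRS2]. The representation $\Pi$ is the transfer of a globally generic cuspidal representation $\pi$ of $Sp(2,\mathbb A)$.

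2. **Waldspurger's theorem** [Wa]. Let $\sigma$ be a genuine cuspidal representation of $Mp_2(\mathbb A)$ that is orthogonal to the unary theta series and has a non-zero $\psi^m$-Fourier coefficient. Then its theta lift $\tau$ to $PGL_2(\mathbb A)$ with respect to $\psi^m$ is non-zero and cuspidal, and $L(\frac12,\tau)\ne0$. If $\sigma_\infty$ is a discrete series of weight $w-\frac12$, then $\tau_\infty$ is the discrete series of weight $2w-2$.

3. **The theorem of Ginzburg–Jiang–Rallis** [GJR]. Let $\pi$ be generic with cuspidal transfer $\Pi$, and let $\sigma,\tau$ be as in item 2. Suppose that
$$\int_{G_J(\mathbb Q)\backslash G_J(\mathbb A)}\phi(ng)\,h(g)\,\overline{\Theta_{\psi^m}(ng)}\,dn\,dg\ne0\tag{19}$$
for some $\phi\in\pi$, some $h\in\sigma$ and some theta function. Then $L(\frac12,\Pi\times\tau)\ne0$.

Choose a pure tensor $v_\infty\otimes v_f\in\pi$ whose Whittaker function is non-zero at the identity. Choose $N$ so that $v_f$ is fixed by the principal congruence subgroup of level $N$. By strong approximation and §2.1, the space $\pi_\infty\otimes v_f$ gives a generic $V$. All components of the functions in $V$ come from vectors of $\pi$. Fix $k,n,m$ as in Theorem 2(b).

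The cuspidal space of $G_J(\mathbb A)$ with central character $\psi^m$ is an orthogonal sum over genuine cuspidal representations $\sigma$. The summand for $\sigma$ is spanned by the products $\bar h\,\Theta_{\psi^m}$ with $h\in\sigma$ [BS, §7.3].

Apply Theorem 2(b) with $K/2$ and $\varepsilon/2$, and decompose the resulting projection of $F_m$ in this sum. Some summand has a non-zero coefficient of index $[m,k,0]$. Its $\sigma$ has the following properties.

* The period (19) is not identically zero.
* By (4), $\sigma$ has a non-zero Fourier coefficient of index $k^2/4m$. This index lies in $m\mathbb Q^{\times2}$, so $\sigma$ has a non-zero $\psi^m$-coefficient.
* The component $\sigma_\infty$ is a discrete series of weight $w-\frac12$, where $|2w-2-K|\le K^{1/2+\varepsilon}$ for large $K$. In particular $\sigma$ is orthogonal to the unary theta series.
* The representation $\sigma$ has a non-zero vector fixed by a compact open subgroup that does not depend on $K$.

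By items 2 and 3, the newform $f$ attached to $\tau$ has weight $2w-2$ and satisfies $L(\frac12,f)L(\frac12,\Pi\times f)\ne0$.

It remains to bound the level. Outside a fixed finite set of primes, $\sigma_p$ and hence $\tau_p$ are unramified. At each remaining prime, $\sigma_p$ lies in one of finitely many Bernstein components. The local theta correspondence is compatible with cuspidal supports [Ku, Wa], so the same holds for $\tau_p$. The conductor of $\tau$ is therefore bounded independently of $K$.

Finally, suppose that $\Pi$ comes from a generic eigenform of level one. Take $\pi$ generated by that form, with $N=k=1$ and $m=\pm1$. The theta decomposition identifies the skew-holomorphic cusp forms of this index, up to complex conjugation, with Kohnen's plus space $S^+_{w-1/2}(4)$, where $w$ is odd. Choose the embeddings $\iota_i$ according to a Hecke eigenbasis of that space. Then $f$ is the Shimura lift of an element of this basis, and it has level one by [Koh]. ∎

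## References

[BLM] V. Blomer, X. Li, S. D. Miller, *A spectral reciprocity formula and non-vanishing for L-functions on GL(4)×GL(2)*, arXiv:1705.04344.

[BR] J. Bernstein, A. Reznikov, *Subconvexity bounds for triple L-functions and representation theory*, Ann. of Math. 172 (2010).

[BS] R. Berndt, R. Schmidt, *Elements of the Representation Theory of the Jacobi Group*, Birkhäuser, 1998.

[CS] W. Casselman, J. Shalika, *The unramified principal series of p-adic groups II*, Compositio Math. 41 (1980).

[GG] W. L. Gan, V. Ginzburg, *Quantization of Slodowy slices*, IMRN (2002).

[GJR] D. Ginzburg, D. Jiang, S. Rallis, *On the nonvanishing of the central value of the Rankin–Selberg L-functions*, J. Amer. Math. Soc. 17 (2004), 679–722; with the erratum by D. Jiang and B. Liu.

[GPS] S. Gelbart, I. Piatetski-Shapiro, *Distinguished representations and modular forms of half-integral weight*, Invent. Math. 59 (1980).

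[GRS1] D. Ginzburg, S. Rallis, D. Soudry, *L-functions for symplectic groups*, Bull. Soc. Math. France 126 (1998).

[GRS2] D. Ginzburg, S. Rallis, D. Soudry, *The Descent Map from Automorphic Representations of GL(n) to Classical Groups*, World Scientific, 2011.

[Hi] M. Hirano, *Fourier–Jacobi type spherical functions for discrete series representations of Sp(2,ℝ)*, Compositio Math. 128 (2001), 177–216, and its sequels.

[HPS] R. Howe, I. Piatetski-Shapiro, *Some examples of automorphic forms on Sp₄*, Duke Math. J. 50 (1983).

[Koh] W. Kohnen, *Modular forms of half-integral weight on Γ₀(4)*, Math. Ann. 248 (1980).

[Kos] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).

[Ku] S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986).

[LS] Y. Liu, B. Sun, *Uniqueness of Fourier–Jacobi models: the Archimedean case*, J. Funct. Anal. 265 (2013); arXiv:1209.3075.

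[MW] C. Mœglin, J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge Univ. Press, 1995.

[N1] H. Narita, *Fourier–Jacobi expansion of cusp forms on Sp(2,ℝ)*, arXiv:2111.00756.

[N2] H. Narita, *Fourier–Jacobi expansion of automorphic forms generating quaternionic discrete series*, arXiv:2501.06725.

[No] M. Novodvorsky, *Automorphic L-functions for the symplectic group GSp₄*, Proc. Sympos. Pure Math. 33, part 2 (1979).

[NV] P. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).

[PPSS] B. Paul, A. Pitale, A. Saha, R. Schmidt, *An explicit refined Gan–Gross–Prasad identity for Fourier–Jacobi periods of degree 2 Siegel cusp forms*, arXiv:2608.26007.

[Re] A. Reznikov, *Rankin–Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms*, J. Amer. Math. Soc. 21 (2008).

[Ro] W. Roelcke, *Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene I, II*, Math. Ann. 167 (1966), 168 (1967).

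[Sh] J. Shalika, *The multiplicity one theorem for GLₙ*, Ann. of Math. 100 (1974).

[Wa] J.-L. Waldspurger, *Correspondance de Shimura*, J. Math. Pures Appl. 59 (1980); *Correspondances de Shimura et quaternions*, Forum Math. 3 (1991).
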